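\documentclass[11pt]{amsart}
\usepackage{amssymb}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sM}{{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Three-Point Numbers and Automorphisms of Riemann Surfaces]{Three-Point Intersection Numbers and\\ Automorphisms of Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $\psi_1,\dots,\psi_n$ be the cotangent line classes on
$\overline{\sM}_{g,n}$, the moduli space of stable curves of genus $g$
with $n$ marked points. We write
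$$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g
=\int_{\overline{\sM}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\in\mathbb Q.$$
The bracket is taken to be zero unless $g\geq0$, all $d_i\geq0$,
$2g-2+n>0$ and $\sum d_i=3g-3+n$. For a subset $I$ of
$\underline n=\{1,\dots,n\}$, put $\tau_{d_I}=\prod_{i\in I}\tau_{d_i}$.

Besides the value $\langle\tau_0^3\rangle_0=1$, we use three facts about
these numbers. The first two are the string and dilaton equations
\cite{Wi}, valid for $2g-2+n>0$:
$$\langle\tau_0\tau_{d_{\underline n}}\rangle_g
=\sum_{i=1}^n\langle\tau_{d_1}\cdots\tau_{d_i-1}\cdots\tau_{d_n}\rangle_g,
\qquad
\langle\tau_1\tau_{d_{\underline n}}\rangle_g
=(2g-2+n)\langle\tau_{d_{\underline n}}\rangle_g.$$
The third is the KdV equation
$u_{t_1}=uu_{t_0}+\frac1{12}u_{t_0t_0t_0}$ from the Witten--Kontsevich
theorem \cite{Wi, Ko}. In terms of coefficients it says
\begin{equation}\label{KdV}
\langle\tau_0^2\tau_1\tau_{d_{\underline n}}\rangle_g
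=\sum_{a+b=g}\ \sum_{\underline n=I\coprod J}
\langle\tau_0^2\tau_{d_I}\rangle_a\langle\tau_0^3\tau_{d_J}\rangle_b
+\frac1{12}\langle\tau_0^5\tau_{d_{\underline n}}\rangle_{g-1}.
\end{equation}

Let $D_{g,n}$ be the least common denominator of the numbers
$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ with $g$ and $n$ fixed. For
$g\geq2$, let $\mathcal D_g$ be the least common denominator of those of
genus $g$ with $n\geq1$ arbitrary and all $d_i\geq2$. We write
$\ord(p,r)$ for the exponent of a prime $p$ in a nonzero rational number
$r$.

Let $X$ be a compact Riemann surface of genus $g'$, where
$2\leq g'\leq g$. Itzykson and Zuber \cite{It-Zu} conjectured that
$|\Aut(X)|$ divides $\mathcal D_g$. Liu and Xu \cite{LX1} proved the
stronger theorem that
$$|\Aut(X)|\ \text{ divides }\ D_{g,3}.$$
Their proof starts from Harvey's theorem on cyclic actions \cite{Ha},
which leads to the bound
$$\ord(p,|\Aut(X)|)\leq
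\Big\lfloor\log_p\frac{2pg'}{p-1}\Big\rfloor+\ord(p,2g'-2).$$
This is compared, in several ranges of $p$, with denominators extracted
from the one-point function, Dijkgraaf's two-point function and Faber's
special three-point function. One case is settled by the computed value
of $D_{11,3}$. Recently Holmes \cite{Ho} proved an analogue for all
stable curves, with $D_{g,3}$ replaced by the common denominator of all
Hodge integrals of genus $g$. That number is in general a proper
multiple of $D_{g,3}$, so his result does not contain theirs.

We give a short proof of the theorem of Liu and Xu. The Riemann--Hurwitz
formula, applied to $p$-subgroups, shows that every prime power in
$|\Aut(X)|$ divides $24^g$ or $(2g+1)!!$, with the single exception of
$25$ in genus $6$. The numbers $24^g$ and $(2g+1)!!$ can be read off the
first and last terms of the two-point function, and the exception is
covered by the value of the three-point function at $(1,1,-1)$. The
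argument needs neither Harvey's theorem nor a computed table, and it
treats all $g'\leq g$ at once. It also shows that $|\Aut(X)|$ already
divides $D_{g,2}$, unless $g=6$ and $X$ is the Fermat quintic.

In Section 2 we derive from \eqref{KdV} the two formulae that we need.
In Section 3 we bound the prime powers dividing $|\Aut(X)|$. In Section
4 we read off the denominators and prove the theorem.

\vskip 30pt
\section{Two-point and three-point functions}

The results of this section are known, and we prove them so that the
argument is self-contained. Lemma \ref{rec} is the recursion of Liu and
Xu \cite{LX3}, who noticed in \cite[Section 2]{LX2} that it follows from
\eqref{KdV}. Proposition \ref{formulae}(i) is Dijkgraaf's formula, and
(ii) is a special value of the three-point formulae of Faber and Zagier
(see \cite{Fa, LX3}).

\begin{definition}
For $n\geq1$, put $s=\sum_{i=1}^n x_i$, $c=\sum_{i=1}^n x_i^3$ and
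\begin{align*}
F_g(x_1,\dots,x_n)&=\sum_{d_1,\dots,d_n}
\langle\tau_{d_{\underline n}}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n},\\
U(x_1,\dots,x_n)&=\sum_{g\geq0}t^g\sum_{d_1,\dots,d_n}
\langle\tau_0^2\tau_{d_{\underline n}}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n},\\
N(x_1,\dots,x_n)&=e^{-tc/24}\,U(x_1,\dots,x_n).
\end{align*}
\end{definition}

By the string equation, inserting one more $\tau_0$ multiplies such a
generating function by $s$. In particular, the coefficient of $t^g$ in
$U$ is $s^2F_g$ whenever $2g-2+n>0$.

\begin{lemma}\label{rec}
For $n\geq1$, writing $x_I=(x_i)_{i\in I}$, we have
$$\Big(2t\frac{\partial}{\partial t}+n-1-\frac{t(s^3-c)}{12}\Big)
N(x_1,\dots,x_n)
=\frac s2\sum_{\substack{\underline n=I\coprod J\\ I,J\neq\emptyset}}
N(x_I)N(x_J).$$
\end{lemma}

\begin{proof}
Multiply \eqref{KdV} by $t^gx_1^{d_1}\cdots x_n^{d_n}$ and sum. The terms
with $I=\emptyset$ vanish, and those with $J=\emptyset$ add up to $U$.
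Using the dilaton equation on the left and the string equation on the
right, we obtain
$$\Big(2t\frac{\partial}{\partial t}+n\Big)U
=U+\sum_{\substack{\underline n=I\coprod J\\ I,J\neq\emptyset}}
\Big(\sum_{i\in J}x_i\Big)U(x_I)U(x_J)+\frac{ts^3}{12}\,U.$$
By the symmetry between $I$ and $J$, the factor $\sum_{i\in J}x_i$ may
be replaced by $s/2$. Now substitute $U=e^{tc/24}N$.
\end{proof}

For $0\leq j\leq g$, set
$$m_{g,j}=24^{g-j}\,(g-j)!\;4^j\,(2j+1)!!.$$

\begin{proposition}\label{formulae}
For $g\geq1$, we have
\begin{itemize}
\item[i)] $\displaystyle F_g(x,y,0)=(x+y)F_g(x,y)
=\sum_{j=0}^g\frac{(x^3+y^3)^{g-j}\big(xy(x+y)\big)^j}{m_{g,j}}$,

\item[ii)] $\displaystyle F_g(1,1,-1)
=\sum_{j=0}^g\frac{2^j}{(j+1)\,m_{g,j}}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N_j$ be the coefficient of $t^j$ in $N$. For $n=1$, Lemma \ref{rec}
says that $N(x)$ does not depend on $t$, so
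$N(x)=\langle\tau_0^3\rangle_0=1$.

For $n=2$ we have $s^3-c=3xy(x+y)$. The lemma gives $N_0=x+y$ and
$(2j+1)N_j=\frac14xy(x+y)N_{j-1}$ for $j\geq1$. Hence
$$N_j(x,y)=(x+y)\frac{\big(xy(x+y)\big)^j}{4^j(2j+1)!!}.$$

For $n=3$, at the point $(1,1,-1)$ we have $s=c=1$. Since $N(1,-1)=0$,
the lemma reduces to
$$(2j+2)N_j(1,1,-1)=N_j(1,1)=\frac{2^{j+1}}{4^j(2j+1)!!}.$$

Both sums now follow by taking the coefficient of $t^g$ in
$U=e^{tc/24}N$. The first equality in (i) is the string equation.
\end{proof}

\vskip 30pt
\section{Automorphism groups of Riemann surfaces}

We use two classical facts, found in \cite[Chapter V]{Fa-Kr}. Let $X$ be
a compact Riemann surface of genus $g'\geq2$. The first is Hurwitz's
bound $|\Aut(X)|\leq84(g'-1)$. The second is the Riemann--Hurwitz formula
for a subgroup $P$ of $\Aut(X)$:
\begin{equation}\label{RH}
2g'-2=|P|\,\mu,\qquad
\mu=2h-2+\sum_{i=1}^r\Big(1-\frac1{n_i}\Big).
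\end{equation}
Here $h$ is the genus of $X/P$, and $n_1,\dots,n_r>1$ are the
ramification indices over the branch points. They divide $|P|$. Note
that $\mu>0$.

The bounds on the order of a $p$-group that appear in the next proof are
known; see Zomorrodian \cite{Zo}. The point for us is how they compare
with $(2g+1)!!$.

\begin{proposition}\label{group}
Let $X$ have genus $g'$, where $2\leq g'\leq g$, and let $p^k>1$ be a
prime power dividing $|\Aut(X)|$.
\begin{itemize}
\item[i)] If $p\leq3$, then $p^k\mid24^g$.

\item[ii)] If $p\geq5$, then $p^k\mid(2g+1)!!$, unless $p^k=25$ and
$g'=g=6$.
\end{itemize}
\end{proposition}

\begin{proof}
If $p=2$, then $2^k\leq84(g-1)<2^{3g+1}$, so $k\leq3g$.

Let $p$ be odd. By Sylow's theorem there is a subgroup $P$ of order
$p^k$, and in \eqref{RH} each $n_i$ is then a power of $p$. If $h\geq1$
or $r\geq4$, then $\mu$, being positive, is at least $1-1/p$. Otherwise
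positivity forces $h=0$ and $r=3$, so that
$\mu=1-\frac1{n_1}-\frac1{n_2}-\frac1{n_3}$, and the $n_i$ cannot all
equal $3$. In either case
$$\mu\geq\frac29\quad\text{if }p=3,\qquad\qquad
\mu\geq1-\frac3p\quad\text{if }p\geq5.$$

For $p=3$ this gives $3^k\leq9(g-1)\leq3^g$, which completes (i).

For $p\geq5$ it gives
\begin{equation}\label{bound}
2g+1\geq2g'+1\geq(p-3)p^{k-1}+3.
\end{equation}
If $p^k\neq25$, the right hand side is at least $(2k-1)p$. Indeed, it
equals $p$ when $k=1$, and $(p-3)p^{k-2}\geq2k-1$ when $k=2$, $p\geq7$
or when $k\geq3$. So the $k$ numbers $p,3p,\dots,(2k-1)p$ all occur as
factors in $(2g+1)!!$. If $p^k=25$, then \eqref{bound} says
$g\geq g'\geq6$, and for $g\geq7$ both $5$ and $15$ occur in $(2g+1)!!$.
\end{proof}

\vskip 30pt
\section{Factors of $D_{g,2}$ and $D_{g,3}$}

The factor $24^gg!$ of $\mathcal D_g$ was pointed out in \cite{It-Zu}.
The factors $(2g+1)!!$ of $D_{g,3}$ and $25$ of $D_{6,3}$ can be found
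in \cite{LX1}, where they come from coefficients of $F_g(x,y,-y)$. We
read all three from Proposition \ref{formulae}.

\begin{lemma}\label{denom}
Let $g\geq1$.
\begin{itemize}
\item[i)] Every $m_{g,j}$ divides both $D_{g,2}$ and $D_{g,3}$. In
particular, so do $24^g$ and $(2g+1)!!$.

\item[ii)] $25\mid D_{6,3}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $D$ be $D_{g,2}$ or $D_{g,3}$. By Proposition
\ref{formulae}(i) with $x=1$,
$$\sum_{j=0}^g\frac{D}{m_{g,j}}\,y^j(1+y)^j(1+y^3)^{g-j}\in\mathbb Z[y].$$
If $j$ were the least index with $D/m_{g,j}\notin\mathbb Z$, the
coefficient of $y^j$ would not be an integer. So every $m_{g,j}$ divides
$D$. For the last assertion take $j=0$ and $j=g$.

For (ii), each $m_{6,j}$ contains the prime $5$ exactly once: in
$(6-j)!$ if $j\leq1$, and in $(2j+1)!!$ if $2\leq j\leq6$. In this range
$5$ divides $j+1$ only for $j=4$. So in Proposition \ref{formulae}(ii)
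exactly one term has $25$ in its denominator, and
$\ord(5,F_6(1,1,-1))=-2$. Since $D_{6,3}F_6(1,1,-1)$ is an integer, $25$
divides $D_{6,3}$.
\end{proof}

\begin{theorem}\label{main}
If $2\leq g'\leq g$, then for every compact Riemann surface $X$ of genus
$g'$ the order $|\Aut(X)|$ divides $D_{g,3}$. It also divides $D_{g,2}$,
unless $g'=g=6$ and $25$ divides $|\Aut(X)|$.
\end{theorem}

\begin{proof}
Let $p^k>1$ be a prime power dividing $|\Aut(X)|$. By Proposition
\ref{group} and Lemma \ref{denom}(i), it divides both $D_{g,2}$ and
$D_{g,3}$, unless $p^k=25$ and $g'=g=6$. In that case it divides
$D_{6,3}$ by Lemma \ref{denom}(ii).
\end{proof}

\begin{remark}
Liu and Xu \cite{LX1} showed by an example in genus $6$ that $D_{g,3}$
cannot be replaced by $D_{g,2}$. The exception in Theorem \ref{main}
consists of exactly one surface.

First, division by $x+y$ preserves integrality of polynomials. So
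Proposition \ref{formulae}(i) and Lemma \ref{denom}(i) give
$$D_{g,2}=\lcm(m_{g,0},\dots,m_{g,g}),$$
and therefore $25\nmid D_{6,2}$.

Next, suppose that a group $P$ of order $25$ acts faithfully on a
surface $X$ of genus $6$. Then $\mu=2/5$ in \eqref{RH}, which forces
$h=0$, $r=3$ and $n_1=n_2=n_3=5$. Place the branch points at
$0,1,\infty$. As $P$ is abelian, the monodromy of $X\to X/P$ induces a
surjection
$$H_1(\mathbb P^1\setminus\{0,1,\infty\};\mathbb Z/5)\longrightarrow P.$$
Both groups have order $25$, so this is an isomorphism, and it
determines the covering. The Fermat quintic $x^5+y^5+z^5=0$ has genus
$6$ and a faithful diagonal action of $(\mathbb Z/5)^2$. Hence $X$ is
this curve.
\end{remark}

Finally we recover the statement conjectured in \cite[Section 5]{It-Zu}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $|\Aut(X)|$ divides
$\mathcal D_g$.
\end{corollary}

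\begin{proof}
For $g\geq2$, the string and dilaton equations express each three-point
number as an integer combination of genus $g$ numbers with all
$d_i\geq2$. Hence $D_{g,3}\mid\mathcal D_g$.
\end{proof}

\vskip 30pt
\end{document}
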